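# Localization threshold for a quantum particle in a parabolic lattice with a gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy at which a quantum particle stops encircling the center of a harmonically confined square lattice with uniform magnetic flux $\alpha$. The existing estimate, $E_{\rm cr}=(2\pi\alpha J)^2/2\gamma$, comes from the classical limit. We prove that at any fixed $\alpha\notin\mathbb Z/2$ the threshold is instead of order $J^2/[\gamma\ln^2(J/\gamma)]$ as the trap strength $\gamma$ tends to zero. It is therefore a vanishing fraction of $E_{\rm cr}$. Below this scale, insertion of a flux quantum sweeps the levels over almost the whole energy axis. Above it, every eigenstate carries a stretched-exponentially small current, the levels form quartets, and wave packets cannot go around the trap for stretched-exponentially long times. The localization is caused by barriers that form near the lattice axes for every value of the flux.

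## I. INTRODUCTION

Cold atoms in optical lattices realize the Hofstadter Hamiltonian [1], usually inside a harmonic trap. The trap replaces the sharp edge of a solid by a slope that steepens without bound, which raises the question of whether chiral transport survives [2]. At low energy the trapped system can be understood by projecting onto one magnetic band [3].

The full spectrum was studied by Kolovsky, Grusdt and Fleischhauer [4]. From simulations and a classical analysis they concluded that states encircle the trap up to the energy

$$E_{\rm cr}=(2\pi\alpha J)^2/2\gamma ,\tag{1}$$

at which the local force equals the cyclotron frequency. Above it they observed level quartets, trapped wave packets, and the loss of spectral flow under flux insertion. Equation (1) also appears in the review [5]. To our knowledge it has not been superseded, and the localized regime has not been established rigorously. Recent rigorous work on two-dimensional Stark localization [6] treats a uniform force without a magnetic field.

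Two earlier observations suggest that Eq. (1) is not the whole answer. In Ref. [4], pumping by a time-dependent flux saturated well below $E_{\rm cr}$, which was attributed to hybridization with counter-propagating states. In Ref. [5], the localization length in a weak uniform force of irrational direction was found to be exponentially large but finite. A sufficiently long orbit might thus localize even where the force is weak.

In this work we prove that it does, and we find the order of the threshold by upper and lower bounds that agree up to a constant factor. The main step is the construction of a coordinate in which the particle meets a classically forbidden strip whenever it tries to cross a lattice axis. This uses a lower bound on one-dimensional level splittings of the type found by Kirsch and Simon [7], the view of nonadiabatic transitions as tunneling in phase space [8], and Combes–Thomas estimates [9]. For the transporting region we adapt Laughlin's argument [10], whose spectral-flow form is given in Ref. [11]; see Ref. [12] for related work on soft walls. The results are stated in Sec. III and proved in Secs. IV and V.

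## II. MODEL

We set $\hbar$, the hopping energy $J$ and the lattice period to unity. The Hamiltonian is $H=K+V$, where $V=\gamma r^2/2$, $0<\gamma\le1$, and

$$(K\psi)(x,y)=-\tfrac12\big[\psi(x+1,y)+\psi(x-1,y)+e^{2\pi i\alpha x}\psi(x,y+1)+e^{-2\pi i\alpha x}\psi(x,y-1)\big].\tag{2}$$

The coordinates are either both integer or both half-integer, so the trap is centered on a site or on a plaquette. With an energy $E>0$ we associate

$$R=\sqrt{2E/\gamma},\qquad F=\gamma R,\qquad \Lambda=1+F,\qquad \ell=\sqrt{\Lambda/\gamma}.\tag{3}$$

Here $R$ is the radius of the orbit and $F$ is the force on it. The symbol $1_S$ denotes the projector onto a set $S$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $c_\alpha,C_\alpha$ may also depend on $\alpha$.

### A. Local flux

Let $H_\theta$ contain an additional $\theta$ flux quanta in the plaquette centered at $\mathbf r_0=(\frac12,\frac12)$ for integer coordinates, or at $\mathbf r_0=0$ otherwise. The hopping amplitudes across a ray from $\mathbf r_0$ then acquire factors $e^{\pm2\pi i\theta}$. Moving the ray is a gauge transformation. Unless stated otherwise, it points in the $-x$ direction.

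The current across the positive $x$ axis is

$$I=i\,1_{x>0}\,[K,1_{y>0}].\tag{4}$$

The ordered levels $E_\nu(\theta)$ are periodic and piecewise analytic. By the Hellmann–Feynman theorem, $|dE_\nu/d\theta|=2\pi|\langle I\rangle|$ in a corresponding eigenstate.

Following the idea of Edwards and Thouless [13], we measure transport by the sensitivity to $\theta$. Let $\Sigma$ be the union of the spectra of all $H_\theta$, and define the swept fraction

$$f(E)=\big|\Sigma\cap[E,E+1]\big|.\tag{5}$$

Let $I_{\max}(E)$ be the supremum of $|\langle I\rangle|$ over all $\theta$ and all normalized eigenstates with energy in $[E,E+1]$.

Since $\|K\|\le2$, the min-max principle places $E_\nu(\theta)$ within 2 of the $\nu$th smallest on-site value of $V$. Counting sites in an annulus shows that at most $C\ell^2$ levels ever visit $[E-1,E+2]$. Consequently

$$f(E)\le\sum_\nu\int_0^1 1_{[E,E+1]}(E_\nu)\Big|\frac{dE_\nu}{d\theta}\Big|\,d\theta\le C\ell^2I_{\max}(E).\tag{6}$$

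### B. Decay estimates

We need two standard estimates [9]. First, let $\psi$ be a normalized eigenstate of $H_\theta$ with energy $E$, and let $\omega(\mathbf r)$ be the distance to the set $\mathcal A=\{|V-E|\le4\}$. Then

$$\|(3/2)^{\omega}\psi\|\le4.\tag{7}$$

To see this, truncate $\omega$ at a finite height and put $\varphi=(3/2)^\omega\psi$. The conjugated hopping operator has norm at most 3, so

$$4\|1_{\mathcal A^c}\varphi\|\le\|(V-E)\varphi\|\le3\|\varphi\|\le3+3\|1_{\mathcal A^c}\varphi\|.$$

Removing the truncation gives Eq. (7). For $E\ge100$ it follows that the part of $\psi$ with $|r-R|\ge R/10$ has norm at most $Ce^{-cR}$.

Second, let $B$ be a self-adjoint nearest-neighbor operator with hopping amplitudes of modulus $1/2$. Suppose that $z$ is at distance at least $g$ from its spectrum, with $0<g\le1$. For $\kappa=g/8$ and any 1-Lipschitz function $\omega$,

$$\|e^{\kappa\omega}(B-z)^{-1}e^{-\kappa\omega}\|\le2/g,\tag{8}$$

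because the conjugation changes $B$ by at most $2(e^\kappa-1)\le g/2$.

## III. SPECTRUM AND DYNAMICS OF THE QUANTUM PROBLEM

### A. Transporting region

**Theorem 1.** *Let $\alpha\notin\mathbb Z/2$. There is $c_\alpha>0$ such that, for all sufficiently small $\gamma$ and*

$$1\le E\le E_-=\frac{c_\alpha}{\gamma\ln^2\gamma},$$

*the following hold.*

*(a) $f(E)\ge1-\gamma$ and $I_{\max}(E)\ge c\gamma$.*

*(b) Let $E\ge100$ and $S_\pm=\{|y|\le1,\ R/2\le\pm x\le2R\}$. Then $\|1_{S_-}e^{-iHt}1_{S_+}\|\ge\gamma^5$ for some $0\le t\le\gamma^{-4}$.*

The current in (a) has the order of the encircling frequency $\gamma/2\pi\alpha$ of Ref. [4]. Part (b) shows that, without any inserted flux, the particle reaches the opposite side of the trap with a power-law amplitude in a power-law time. The exponents are not optimal.

### B. High-energy region

The Hamiltonian $H$ commutes with a magnetic rotation $\mathcal R$, which is a quarter turn followed by a gauge transformation. We normalize it so that $\mathcal R^4=1$. The eigenstates then fall into four symmetry classes.

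**Theorem 2.** *There is an absolute constant $\ell_0$ with the following property. Let $\alpha$ be arbitrary, suppose that*

$$\ell\ge\ell_0,\qquad F\ln\ell\ge600,\tag{9}$$

*and put $\varepsilon=e^{-\sqrt\ell}$.*

*(a) $I_{\max}(E)\le\varepsilon$ and $f(E)\le\varepsilon$.*

*(b) If $E$ is an eigenvalue of $H$, each of the four symmetry classes contains an eigenvalue within $\varepsilon$ of $E$.*

*(c) Let $\mathbf r$ be a site with $V(\mathbf r)=E$. If $\mathbf r$ is farther than $11\ell$ from both axes, let $Q$ be its quadrant. Otherwise let $Q$ be the union of the two quadrants adjacent to the nearest half-axis. For all $t$, the part of $e^{-iHt}|\mathbf r\rangle$ lying farther than $11\ell$ from $Q$ has norm at most $\varepsilon(1+|t|)$.*

Under condition (9) the margin $11\ell$ is much smaller than $R$. No levels are excluded, and no arithmetic condition is imposed on $\alpha$ or $\gamma$. At fixed $\gamma$ the theorem applies to all sufficiently high energies.

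### C. Critical energy

Since $\ell\ge\gamma^{-1/2}$, condition (9) holds for small $\gamma$ whenever

$$E\ge E_+=\frac{1200^2}{2\gamma\ln^2\gamma}.$$

Thus $f(E)\ge1-\gamma$ for $1\le E\le E_-$, while $f(E)\le\exp(-\gamma^{-1/4})$ for $E\ge E_+$. Define the threshold by $E_*=\sup\{E:f(E)\ge1/2\}$. Restoring $J$, we obtain our main result: for fixed $\alpha\notin\mathbb Z/2$ and small $\gamma/J$,

$$\boxed{\ \frac{c_\alpha J^2}{\gamma\ln^2(J/\gamma)}\le E_*\le\frac{CJ^2}{\gamma\ln^2(J/\gamma)}\ }\tag{10}$$

In particular $E_*/E_{\rm cr}\to0$. At any fixed fraction of $E_{\rm cr}$, all states are nontransporting once the trap is weak enough.

The logarithm has a simple interpretation. Near an axis the Landau–Stark bands are separated by gaps of at least $e^{-C/F}$, and the trap drives the particle through these avoided crossings at a rate of order $\sqrt\gamma$. When the squared gap exceeds this rate, the particle stays in its band and is turned back, as in a Bloch oscillation.

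## IV. ADIABATIC APPROACH

This section proves Theorem 2. We assume that $\ell$ is large and use only $F\ln\ell\ge500$. Under condition (9), this weaker inequality holds at every energy in $[0.8E,1.2E]$.

The ratios $R/\ell=\ell F/\Lambda$ and $E/\Lambda=(\ell F/\Lambda)^2/2$ are then large. Put

$$\delta=e^{-72/F}/420,\qquad\Delta=\delta\Lambda,\tag{11}$$

so that $\delta^2\ell\ge c\,\ell^{0.7}$. We call a quantity *negligible* if it is at most $C\exp(-c\,\ell^{0.7})$. This property survives square roots and multiplication by powers of $\ell$. Negligible quantities are below $\varepsilon$ for $\ell\ge\ell_0$.

### A. Gaps between the bands

The restriction of $H_\theta$ to the half-plane $x>0$ does not depend on $\theta$. After a Fourier transform in $y$, with $y=i\partial_k$, it reads

$$H_+=h(k)+\frac\gamma2y^2 .\tag{12}$$

Here $h(k)$ is a chain on $x>0$ with hopping $-1/2$ and potential $\gamma x^2/2-\cos(k+2\pi\alpha x)$. Its ordered eigenvalues $\lambda_j(k)$ are periodic and 1-Lipschitz in $k$. They obey $|\lambda_j-v_j|\le2$, where $v_j$ is the value of $\gamma x^2/2$ on the $j$th site.

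Take the largest $j$ with $v_{j+1}\le E-3\Lambda$. The steps $v_{j+1}-v_j$ and $v_{j+2}-v_{j+1}$ are at most $\Lambda$, so

$$E-7\Lambda\le\lambda_j(k)\le\lambda_{j+1}(k)\le E-\Lambda .\tag{13}$$

We claim that, for every $k$,

$$d:=\lambda_{j+1}(k)-\lambda_j(k)\ge\Delta.\tag{14}$$

For $F\ge20$ this is immediate, since $d\ge F/2-4\ge\Lambda/4$.

For $F<20$ we may assume $d\le1$. Let $\mathcal W$ be the interval of sites where $|\gamma x^2/2-\lambda_j|\le6$. These sites have $x\ge R/2$, so their number $q$ is at most $1+24/F$.

Any unit vector $z$ in the span of the two eigenvectors satisfies $\|(h-\lambda_j)z\|\le d$. Hence $\|(\gamma x^2/2-\lambda_j)z\|\le3$, and $z$ has weight at least $3/4$ in $\mathcal W$.

Choose $z$ to vanish on the leftmost site $x_*$ of $\mathcal W$. The part of the chain with $x<x_*$ then decouples. Its spectrum lies below $\lambda_j-4$, so $|z(x_*-1)|\le d/4$. On $\mathcal W$ the approximate eigenvalue equation gives

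$$|z(x+1)|\le14|z(x)|+|z(x-1)|+2d .$$

Therefore $|z|\le17^{q-1}d$ on $\mathcal W$, and $3/4\le q\,17^{2q-2}d^2$. It follows that $d\ge20^{-q}\ge e^{-72/F}/20\ge\Delta$, which proves Eq. (14).

### B. Dressed coordinate

The bands $\lambda_j$ and $\lambda_{j+1}$ may overlap in energy, so Eq. (14) need not produce a forbidden region in $y$. It does produce one along a curve in the $(k,y)$ plane. Let $\bar\lambda=(\lambda_j+\lambda_{j+1})/2$ and

$$\phi_0(k)=\sqrt{2[E-\bar\lambda(k)]/\gamma}.$$

By Eq. (13), $\ell\le\phi_0\le4\ell$ and $|\phi_0'|\le1/(\gamma\ell)$.

We convolve $\phi_0$ with the Jackson kernel [14], a nonnegative trigonometric polynomial of degree at most $N$, with unit mass and first absolute moment at most $C/N$. The result $\phi(k)$ obeys the same two bounds as $\phi_0$, and $\frac\gamma2|\phi^2-\phi_0^2|\le C/N$. We choose $N=\lceil C_1/\delta\rceil$, with an absolute constant $C_1$ that makes this error at most $\Delta/4$. By Eq. (14),

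$$D(k)=h(k)+\frac\gamma2\phi(k)^2-E\quad\text{satisfies}\quad\|D(k)^{-1}\|\le4/\Delta .\tag{15}$$

Now define the dressed coordinate

$$\xi=y-\phi(k).\tag{16}$$

Let $\bar\phi$ be the mean of $\phi$, and let $S$ be a periodic primitive of $\phi-\bar\phi$. Then $\xi=e^{-iS}(y-\bar\phi)e^{iS}$, so $\xi$ is again a lattice coordinate. A trigonometric polynomial in $k$ of degree $n$ changes $\xi$ by at most $n$. Conjugation by $e^{\eta\xi}$ replaces $k$ by $k+i\eta$. The Hamiltonian becomes

$$H_+-E=D(k)+\frac\gamma2\big(\xi^2+\xi\phi+\phi\xi\big),\tag{17}$$

and its hopping range in $\xi$ is at most $2N$. Near $\xi=0$ the last term is smaller than the gap of $D$. This is the barrier.

To quantify it, put $\eta=c_1\delta$ and $L=c_1\delta\ell$. The absolute constant $c_1\le1/400$ is chosen so that $2N\eta\le1$. Note that $N\ll L\le\ell$.

A trigonometric polynomial of degree $n$ grows by at most the factor $e^{n|\operatorname{Im}k|}$ off the real axis. We apply this to $\phi$, and to $D'(k)$, whose norm is at most 5 for real $k$. In the strip $|\operatorname{Im}k|\le\eta$ we obtain

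$$|\phi(k)|\le8\ell,\qquad\|D(k)-D(\operatorname{Re}k)\|\le14\eta.\tag{18}$$

For $|E'-E|\le\Delta/32$ and $p=1_{|\xi|\le L}$, consider

$$B=D(k)+\frac\gamma2\,p\big(\xi^2+\xi\phi+\phi\xi\big)p-(E'-E).$$

For $|\zeta|\le\eta$, the operator $e^{\zeta\xi}Be^{-\zeta\xi}$ differs from $D(k)$ by at most

$$14\eta+9\gamma\ell L+\Delta/32\le\Delta/8 .$$

Together with Eq. (15), this gives

$$\|B^{-1}\|\le8/\Delta,\qquad\|e^{\pm\eta\xi}B^{-1}e^{\mp\eta\xi}\|\le8/\Delta .\tag{19}$$

We also need to locate the barrier in real space. The operator $e^{\pm\eta y}e^{\mp\eta\xi}$ is multiplication by $\exp(-i\int_k^{k\pm i\eta}\phi)$, so its norm is at most $e^{8\eta\ell}$. With $Y=10\ell$ it follows that

$$\|(1+y^2)\,1_{y\ge Y}\,1_{\xi\le L}\|\quad\text{and}\quad\|(1+y^2)\,1_{y\le-Y}\,1_{\xi\ge-L}\|\tag{20}$$

are negligible. Indeed, both are at most $\sup_{a\ge Y}(1+a^2)e^{-\eta(a-9\ell)}$.

### C. Eigenstates and currents

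Let $\psi$ be a normalized eigenstate of $H_\theta$ whose energy $E'$ satisfies $|E'-E|\le\Delta/32$. Put $u=1_{x>0}\psi$. The vector $w=(H_+-E')u$ lives on the first column of the half-plane, where $w(x,y)=\psi(x-1,y)/2$.

With $p'=1_{|\xi|\le L-2N}$, Eq. (17) gives

$$Bp'u=p'w+[H_+,p']u .\tag{21}$$

The vector $p'w$ is negligible. For the part of $w$ with $|y|\ge Y$ this follows from Eq. (20). For the part with $|y|<Y$ it follows from Eq. (7), since $Y\ll R$.

The commutator term has norm at most $C\Lambda$ and is supported in $L-4N\le|\xi|\le L$. By Eq. (19), its contribution to $1_{|\xi|\le2N}u$ is at most $C\delta^{-1}e^{-\eta(L-6N)}$. Since $\eta L=c_1^2\delta^2\ell$, we conclude that $1_{|\xi|\le2N}u$ is negligible.

Let $\chi=1_{\xi>0}$. The commutator $[H_+,\chi]$ has norm at most $C\Lambda$ and acts only on $|\xi|\le2N$. Hence $[H_+,\chi]u$ is negligible.

We replace $\chi$ by an operator that differs from a step function only for $|y|<Y$:

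$$\chi^\circ=1_{y\ge Y}+1_{|y|<Y}\,\chi\,1_{|y|<Y},\qquad0\le\chi^\circ\le1 .$$

Each term of $\chi-\chi^\circ$ contains one of the factors $1_{y\ge Y}(1-\chi)$ and $1_{y\le-Y}\chi$, or an adjoint of one. By Eq. (20), $\|(1+y^2)(\chi-\chi^\circ)\|$ is negligible. The difference is self-adjoint and acts only on $y$, so its commutator with $H_+$ is negligible as well. Thus $[H_+,\chi^\circ]u$ is negligible.

Finally, put

$$M=1_{x\ge R/2}\,(\chi^\circ-1_{y>0}).\tag{22}$$

This bounded self-adjoint operator acts only within the strip $\mathcal B=\{x\ge R/2,\ |y|<Y\}$. From Eq. (4),

$$(I+i[H_\theta,M])\psi=i\,1_{x\ge R/2}[H_+,\chi^\circ]u+\dots$$

The omitted terms have bounded coefficients and involve $\psi$ only at $0<x\le R/2+1$, $|y|<Y$. They are negligible by Eq. (7). We arrive at the central estimate:

$$\|(I+i[H_\theta,M])\psi\|\quad\text{is negligible.}\tag{23}$$

On the energy shell, the current is therefore the time derivative of a bounded operator, up to a negligible error. Since $\langle\psi,[H_\theta,M]\psi\rangle=0$, the mean current is negligible. Applying this at each energy in $[E,E+1]$ and using Eq. (6) proves Theorem 2(a).

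### D. Quartets and wave packets

Set $\theta=0$. Let $Q_a$, $I_a$, $M_a$ and $\mathcal B_a$, with $a$ taken modulo 4, be the images of $Q_0=\{x\ge0,\ y>0\}$, $I$, $M$ and $\mathcal B$ under $a$ counterclockwise quarter turns. The four strips are disjoint. Define the sector operators

$$X_a=1_{Q_a}+M_a-M_{a+1}.\tag{24}$$

We have $i[H,1_{Q_a}]=I_a-I_{a+1}$, apart from at most one bond at the origin, where $\psi$ is negligible. Equation (23) and rotation symmetry show that $[H,X_a]\psi$ is negligible.

To prove (b), choose the eigenstate $\psi$ in one symmetry class and put $G=\sum_ai^aX_a$. Since $\mathcal RG\mathcal R^{-1}=-iG$, the vector $G\psi$ belongs to the next class. On $\mathcal B_0$ we have $G=\chi^\circ-i(1-\chi^\circ)$, so $G^\dagger G\ge1/2$ there. The same holds on the other strips. Outside them $G$ is a phase, except possibly at the origin.

Hence $\|G\psi\|\ge1/2$, while $(H-E)G\psi$ is negligible. The next class therefore contains an eigenvalue negligibly close to $E$. Two more repetitions prove (b).

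To prove (c), fix a negligible number $b=e^{-c\ell^{0.7}}$ that bounds $\|[H,X_a]\psi\|$ for the constructions at all energies in $[0.8E,1.2E]$. Divide the spectrum of $H$ into clusters at all gaps of length at least $\sqrt b$, and keep the clusters that meet $[0.9E,1.1E]$. There are at most $C\ell^4$ levels below $1.2E$, so each retained cluster has negligible width.

The discarded eigenstates have negligible total weight at $\mathbf r$. Indeed, by Eq. (7) each amplitude there is at most $C\exp[-c\sqrt{\max(E,E_\nu)/\gamma}\,]$, and there are at most $C(E'+1)/\gamma$ levels below any energy $E'\ge0$.

Let $\Pi$ be the projector onto a retained cluster. Construct the $X_a$ at an energy in that cluster, and let $X$ be their sum over the quadrants forming $Q$. Every normalized eigenstate $\psi_\nu$ in the cluster obeys $\|(H-E_\nu)X\psi_\nu\|\le2b$. Consequently $\|(1-\Pi)X\psi_\nu\|\le2\sqrt b$, and $\|[X,\Pi]\|$ is negligible.

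The strips used in this construction have half-width below $10.5\ell$. If $\mathcal O$ is the set of sites farther than $11\ell$ from $Q$, then $X|\mathbf r\rangle=|\mathbf r\rangle$ and $1_{\mathcal O}X=0$. Thus

$$1_{\mathcal O}\Pi|\mathbf r\rangle=1_{\mathcal O}[\Pi,X]|\mathbf r\rangle$$

is negligible. On the range of $\Pi$, the evolution $e^{-iHt}$ differs from a common phase by at most $|t|$ times the cluster width. Summing over the clusters completes the proof of Theorem 2.

## V. TOPOLOGICAL ORIGIN OF THE TRANSPORTING STATES

This section proves Theorem 1. We use the following known facts.

1. For $\alpha\notin\mathbb Z/2$, the spectrum of $K$ has an interior gap. For rational $\alpha$ all gaps except the central one are open [15], and for irrational $\alpha$ the spectrum is a Cantor set [16].
2. If $P$ projects onto the spectrum below a gap, its density of states per site is $\sigma\alpha$ modulo integers, where $\sigma$ is the Chern number [17]. For an interior gap this density lies strictly between 0 and 1, so $\sigma\ne0$.
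3. Two projectors with compact difference have an integer relative index. It is additive, vanishes if the difference has norm below 1, and equals the trace of the difference when that is trace class. If $U=e^{i\vartheta}$, with $\vartheta$ the polar angle about $\mathbf r_0$, then $P-UPU^\dagger$ is compact and $\operatorname{ind}(P,UPU^\dagger)=\pm\sigma$ [18].

The spectrum of $K$ is symmetric about zero. We can therefore fix $\mu\le0$ in an interior gap, at distance at least $4g$ from the spectrum, with $0<g\le1$. Put $\kappa=g/8$.

### A. Spectral flow

Fix $E\ge1$ and define $R_0$ by $\gamma R_0^2/2=E-\mu$. Then $R_0\ge\gamma^{-1/2}$. We flatten the trap inside this radius by introducing

$$W=\max(V-E+\mu,\,0).$$

In this subsection and the next we use the gauge in which the inserted flux multiplies each hopping amplitude by $e^{i\theta\,\Delta\vartheta}$, where $\Delta\vartheta$ is the angle subtended by the bond. Let $\widetilde K_\theta$ be obtained by omitting this factor on all bonds inside the disk $\mathcal D=\{r\le R_0/2\}$.

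For $0\le\theta\le1$ we have $\|\widetilde K_\theta-K\|\le C/R_0$. For small $\gamma$, the spectrum of $\widetilde K_\theta$ therefore stays at least $3g$ away from $\mu$. Moreover, $T=\widetilde K_1-UKU^\dagger$ acts only within $\mathcal D$ and has trace norm at most $CR_0^2$. Define

$$A_\theta=\widetilde K_\theta-\mu+W.\tag{25}$$

This operator has discrete spectrum, and it acts like $H_\theta-E$ on states supported in $r>R_0$.

We claim that for some $\theta$ it has an eigenvalue $a$ with

$$|a|\le d_0:=e^{-\kappa R_0/4}.\tag{26}$$

Suppose not. Then the number $n(\theta)$ of negative eigenvalues is constant.

For an invertible self-adjoint $A$, the identity $\operatorname{sgn}A=\pi^{-1}\int A(A^2+\tau^2)^{-1}d\tau$ holds. If $A+T$ is also invertible, it gives

$$\operatorname{Tr}\big[1_{A+T<0}-1_{A<0}\big]=\frac1{2\pi}\int_{-\infty}^\infty\operatorname{Tr}\big[(A+T+i\tau)^{-1}T(A+i\tau)^{-1}\big]\,d\tau .\tag{27}$$

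We evaluate this integer for two choices of $A$. For $A=UA_0U^\dagger$ we have $A+T=A_1$, so it equals $n(1)-n(0)=0$.

For $A=U(K-\mu)U^\dagger$ it equals $\operatorname{ind}(\widetilde P,UPU^\dagger)$, where $\widetilde P$ projects onto the spectrum of $\widetilde K_1$ below $\mu$. Since $\|\widetilde P-P\|<1$ for small $\gamma$, fact 3 shows that this is $\pm\sigma\ne0$.

The two choices differ only by $W$, which vanishes for $r\le R_0$ and is at most $r^2$. For either operator $B=\widetilde K_1-\mu$ or $B=U(K-\mu)U^\dagger$, Eq. (8) gives

$$\|W(B+i\tau)^{-1}1_{\mathcal D}\|\le C_\alpha R_0^2e^{-\kappa R_0/2}.$$

By the resolvent identity, the two integrands in Eq. (27) differ by at most $C_\alpha R_0^4e^{-\kappa R_0/2}/(d_0^2+\tau^2)$. The integrals then differ by at most $C_\alpha R_0^4e^{-\kappa R_0/4}$, which is below 1 for small $\gamma$. This contradiction proves Eq. (26).

### B. Tunneling across the gapped annulus

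Let $A_\theta\varphi=a\varphi$, with $\|\varphi\|=1$ and $a$ as in Eq. (26). Split $W=W_1+W_2$, where $W_1=W1_{W\le g}$. The operator $B=\widetilde K_\theta-\mu+W_1-a$ has norm at most 6, and its spectrum is at least $g$ away from zero. The eigenvalue equation gives

$$\varphi=-B^{-1}W_2\varphi,\qquad\|W_2\varphi\|\le6 .$$

The force is at most $2F$ where $W\le g$, so $W_2$ is supported in $r\ge R_0+g/2F$. By Eq. (8),

$$\|1_{r\le R_0+1}\varphi\|\le C_\alpha e^{-\kappa g/2F}.$$

The truncated state $1_{r>R_0}\varphi$ is therefore an approximate eigenstate of the actual Hamiltonian $H_\theta$. Using also $R_0\ge2/F$ to bound $d_0$, we find

$$\operatorname{dist}(E,\Sigma)\le C_\alpha e^{-c_\alpha/F}\qquad(E\ge1,\ F\text{ small}).\tag{28}$$

Choose the constant in $E_-$ so that the right-hand side is at most $\gamma^3$ for all energies from 1 to $E_-+1$. In this range $\ell^2\le2/\gamma$.

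Each level sweeps out an interval. The complement of $\Sigma$ in $[E,E+1]$ thus consists of at most $C/\gamma$ intervals, each of length at most $2\gamma^3$. Hence $f(E)\ge1-\gamma$ for small $\gamma$, and Eq. (6) gives $I_{\max}(E)\ge c\gamma$. This proves Theorem 1(a).

### C. Propagation around the trap

Let $100\le E\le E_-$. By the level count, some point of $[E,E+1]$ is at distance at least $2b$ from the spectrum of $H$, where now $b=c\gamma$. By Eq. (28), some $H_\theta$ has a normalized eigenstate $\psi$ whose energy $E'$ is within $b$ of this point. In particular $\|(H-E')^{-1}\|\le1/b$.

First place the flux ray along $-x$. Equation (7) gives

$$b\le\|(H-E')\psi\|=\|(H-H_\theta)\psi\|\le\|1_{S_-}\psi\|+Ce^{-cR}.$$

Next place it along $+x$, which changes only the phases of $\psi$. Then $\psi=(H-E')^{-1}(H-H_\theta)\psi$. The source $(H-H_\theta)\psi$ has norm at most 1 and lives on $S_+$, up to an error $Ce^{-cR}$. Therefore

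$$\|1_{S_-}(H-E')^{-1}1_{S_+}\|\ge b/2 .$$

Replacing $E'$ by $E'+i\beta$, with $\beta=b^3/4$, changes the resolvent by at most $b/4$. Writing the resolvent as a time integral, we obtain

$$\frac b4\le\int_0^\infty e^{-\beta t}\,\|1_{S_-}e^{-iHt}1_{S_+}\|\,dt .$$

Times $t>\gamma^{-4}$ contribute at most $\beta^{-1}e^{-c/\gamma}$. The norm in the integrand must therefore reach $c\gamma^4\ge\gamma^5$ at some earlier time. This completes the proof of Theorem 1.

## VI. CONCLUSIONS

We have shown that at fixed flux $\alpha\notin\mathbb Z/2$, transport in a weak parabolic lattice ends at an energy of order $J^2/[\gamma\ln^2(J/\gamma)]$. Equivalently, the critical force is of order $J/\ln(J/\gamma)$ and vanishes as the trap is opened. Below this scale, a gapped annulus separates the chiral states from the counter-propagating ones. Above it, the avoided crossings near the lattice axes cut the orbit into four sectors. This accounts for the quartets, the trapped wave packets and the flux-insensitive levels seen in Ref. [4], and proves that they appear far below $E_{\rm cr}$ in the weak-trap limit.

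The result does not contradict the classical analysis behind Eq. (1), which takes $\alpha\to0$ at fixed $\gamma/\alpha^2$. In that limit condition (9) fails near $E_{\rm cr}$. The classical limit and the weak-trap limit are different regimes.

Our constants are not optimized, and the bounds do not locate the crossover for the moderate parameters simulated in Ref. [4]. We have not determined the prefactor in Eq. (10), the sharpness of the transition between $E_-$ and $E_+$, or the localization length within a sector.
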